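\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}
\title{Twistor lines, minimal Lagrangians and Frankel's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Levi}{\mathcal{L}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\set}[1]{\{#1\}}

\begin{document}
\maketitle

\section{Introduction}

Positive curvature forces submanifolds to meet. Frankel
\cite{Fra61,Fra66} proved this for closed minimal hypersurfaces and,
when the dimensions are complementary, for closed totally geodesic
submanifolds and closed complex submanifolds of a K\"ahler manifold.
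The projective spaces carry two further distinguished classes of
minimal submanifolds of half the ambient dimension: the minimal
Lagrangian submanifolds of $\C P^n$ and the maximal totally complex
submanifolds of $\HH P^n$. Does Frankel's theorem hold for these? We
shall answer this question in every case but that of $\C P^3$, which
we leave open.

Some particular pairs are known to meet by Floer theory
\cite{Kon19}. There are also monotone Lagrangian submanifolds of
$\C P^n$ that can be displaced by Hamiltonian isotopies
\cite{OakUsh16}, but such isotopies need not preserve minimality. The
closest work to ours is that of Luo--Ma--Yin \cite{LuoMaYin26} on
embedded minimal Lagrangian tori, whose two-point maximum principle
implies at once that any two closed minimal Lagrangian surfaces in
$\C P^2$ meet.

We first show that this is a low-dimensional phenomenon: for every
$n\geq4$, $\C P^n$ contains disjoint closed embedded minimal
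Lagrangian submanifolds. In $\HH P^n$, on the other hand, Frankel's
theorem holds for all $n$. The twistor lifts of our submanifolds are
Legendrian subvarieties of $\C P^{2n+1}$, and we prove that the
distance between any two such varieties, however singular, is attained
on a twistor line. In particular, two closed superminimal surfaces of
the same spin in $S^4$ always meet.

\section{Minimal Lagrangian submanifolds}
\label{sec:lag}

Let $V$ be a complex vector space of dimension $N$ with a Hermitian
product $\ip{\,}{\,}$, linear in the first variable, and give $\PP(V)$
the Fubini--Study metric. An immersion $F$ of an $(N-1)$-manifold into
the unit sphere of $V$ is \emph{horizontal} if $\ip{\d F}{F}=0$. In
this case, an orthonormal tangent frame $e_1,\dots,e_{N-1}$ yields a
unitary basis $F,\d F(e_1),\dots,\d F(e_{N-1})$ of $V$. The square of
its determinant, taken relative to a fixed unitary basis, does not
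depend on the frame and we call it the \emph{phase} of $F$.

We use the following standard facts \cite{CasLiUrb06,HarLaw82}. The
projection $[F]$ of a horizontal immersion is a Lagrangian immersion
into $\PP(V)$; every Lagrangian immersion arises locally in this way;
and $[F]$ is minimal if and only if the phase of $F$ is locally
constant. For example, if $W\subset V$ is a real subspace of dimension
$N$ on which $\ip{\,}{\,}$ is real, the image $\PP(W)$ of
$W\setminus\set{0}$ is a minimal Lagrangian $\R P^{N-1}$.

\subsection{Low dimensions}

The closed minimal Lagrangians of $\C P^1$ are great circles, any two
of which meet. For $\C P^2$, we recall two results of Luo--Ma--Yin.
First, a closed oriented minimal Lagrangian surface has, on a
three-sheeted cover, a horizontal lift with
$\det(F,\d F(e_1),\d F(e_2))=1$ for all positive orthonormal frames
\cite[Lemma~2.1]{LuoMaYin26}. Second, let $F_1,F_2$ be two such lifts
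and put $a(x,y)=\ip{F_1(x)}{F_2(y)}$. Then, at any critical point of
$\Re a$ where $|a|<1$, there are two vectors on which the values of
the Hessian of $\Re a$ sum to $-2(1+\Re a)$
\cite[Lemma~3.1]{LuoMaYin26}.

This sum is negative, so $|a|=1$ at a minimum of $\Re a$, and there
$[F_1(x)]=[F_2(y)]$. Passing to orientation covers if necessary, we
see that their work contains:
\begin{thm}[\cite{LuoMaYin26}]\label{th:low}
Any two closed immersed minimal Lagrangian surfaces in $\C P^2$ meet.
\end{thm}

\subsection{Joins}

We shall need a well-known way of combining examples (see
\cite{CasLiUrb06}). For $i=1,2$, let $L_i\subset\PP(V_i)$ be a closed
connected embedded minimal Lagrangian, where $N_i=\dim V_i\geq1$, and
let $\hat L_i$ be its preimage in the unit sphere. With
$r_i=\sqrt{N_i/(N_1+N_2)}$, set
\begin{equation*}
L_1*L_2=\set{[r_1z_1,r_2z_2]\colon z_i\in\hat L_i}
\subset\PP(V_1\oplus V_2).
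\end{equation*}

\begin{lemma}\label{th:join}
$L_1*L_2$ is a closed connected embedded minimal Lagrangian. If it
meets $L_1'*L_2'$, then $L_1$ meets $L_1'$ and $L_2$ meets $L_2'$.
\end{lemma}
\begin{proof}
The product $r_1\hat L_1\times r_2\hat L_2$ is a closed connected
submanifold of the unit sphere, invariant under unit scalars. Its
image $L_1*L_2$ is therefore embedded, of dimension $N_1+N_2-1$. If
$F_i$ are local horizontal lifts of $L_i$, then
\begin{equation*}
F=(r_1e^{iN_2t}F_1,\;r_2e^{-iN_1t}F_2),\qquad t\in\R,
\end{equation*}
is a local lift of $L_1*L_2$ and is horizontal since
$r_1^2N_2=r_2^2N_1$. The unit tangent vector in the $t$-direction is
$i(r_2e^{iN_2t}F_1,-r_1e^{-iN_1t}F_2)$. Thus the phase of $F$ is a
constant multiple of the product of the phases of $e^{iN_2t}F_1$ and
$e^{-iN_1t}F_2$. These are constant multiples of $e^{2iN_1N_2t}$ and
$e^{-2iN_1N_2t}$, so that $L_1*L_2$ is minimal. The last assertion
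follows on projecting to the two summands.
\end{proof}

\section{Disjoint minimal Lagrangians}
\label{sec:disjoint}

Let $U$ be the space of complex symmetric $2\times2$ matrices with the
Hilbert--Schmidt product and take $V=U\oplus\C^2$, so that
$\PP(V)=\C P^4$. We shall tell two minimal Lagrangians apart by the
singular values of the $U$-component.

The first is a join. The Hermitian product is real on
\begin{equation*}
W=\left\{\begin{pmatrix}x&iy\\ iy&\bar x\end{pmatrix}\colon
x\in\C,\ y\in\R\right\}\subset U
\end{equation*}
so that, by Lemma~\ref{th:join},
\begin{equation*}
L_+=\PP(W)*\PP(\R^2)
\end{equation*}
is a closed embedded minimal Lagrangian in $\PP(V)$. Every element of
$W$ is a multiple of a unitary matrix. Hence, for $[S,v]\in L_+$, the
two singular values of $S$ are equal.

The second is an orbit in the zero set of a moment map (for the
general theory of these, see Bedulli--Gori \cite{BedGor08}). Let
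$G=\SU(2)\times S^1$ act on $V$ by
\begin{equation*}
(g,\lambda)\cdot(S,v)=(\lambda^2gSg^t,\lambda^{-3}gv).
\end{equation*}
This action is unitary and has determinant $1$, since $\SU(2)$ has no
non-trivial characters and $(\lambda^2)^3(\lambda^{-3})^2=1$. Consider
\begin{equation*}
p=\left(\begin{pmatrix}1&0\\0&\sqrt2\end{pmatrix},
\begin{pmatrix}\sqrt2\\0\end{pmatrix}\right).
\end{equation*}
A general element of the Lie algebra of $G$ is
$\xi=\bigl(\bigl(\begin{smallmatrix}i\theta&-\bar\mu\\
\mu&-i\theta\end{smallmatrix}\bigr),is\bigr)$, with $\theta,s\in\R$ and
$\mu\in\C$, and we have
\begin{equation*}
\xi\cdot p=\left(
\begin{pmatrix}2i(s+\theta)&\mu-\sqrt2\bar\mu\\
\mu-\sqrt2\bar\mu&2\sqrt2i(s-\theta)\end{pmatrix},
\begin{pmatrix}\sqrt2i(\theta-3s)\\ \sqrt2\mu\end{pmatrix}\right).
\end{equation*}
This vanishes only when $\xi=0$, while
\begin{equation*}
\ip{\xi\cdot p}{p}=2i(s+\theta)+4i(s-\theta)+2i(\theta-3s)=0.
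\end{equation*}
The orbit map of $p/|p|$ is therefore a horizontal immersion of the
$4$-manifold $G$, and its phase is constant because $G$ acts through
$\SU(V)$. Since orbits of compact groups are embedded,
$L_-=G\cdot[p]$ is a closed connected embedded minimal Lagrangian.

Now the action of $G$ preserves the singular values of $S$ so that,
for $[S,v]\in L_-$, these are non-zero and in the ratio $1:\sqrt2$.
Thus
\begin{equation*}
L_+\cap L_-=\emptyset.
\end{equation*}

For general $n\geq4$, write $n+1=5k+r$ with $0\leq r<5$ and form the
$2^k$ iterated joins
\begin{equation*}
L_\pm*\dots*L_\pm*\PP(\R^r)\subset\PP(V^{\oplus k}\oplus\C^r),
\end{equation*}
omitting the last factor when $r=0$. By Lemma~\ref{th:join}, no two of
these meet. When $k\geq2$, exchanging the first two copies of $V$
carries $L_+*L_-*\cdots$ to $L_-*L_+*\cdots$. We have proved:
\begin{thm}\label{th:disjoint}
For $n\geq4$, $\C P^n$ contains $2^{\lfloor(n+1)/5\rfloor}$ pairwise
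disjoint closed connected embedded minimal Lagrangian submanifolds.

For $n\geq9$, it contains such a submanifold which is disjoint from
its image under a holomorphic isometry.
\end{thm}

\section{Legendrian varieties and twistor lines}
\label{sec:twistor}

From now on, $V$ has dimension $2n+2$, $n\geq1$, and carries a
quaternionic structure: a conjugate-linear map $\sigma$ with
$\sigma^2=-1$ and $\ip{\sigma z}{\sigma w}=\ip{w}{z}$. Then
\begin{equation*}
\Omega(z,w)=\ip{z}{\sigma w}
\end{equation*}
is a complex symplectic form and, in particular, $z\perp\sigma z$. The
twistor fibration $\PP(V)\to\HH P^n$ sends $[z]$ to the span of $z$
and $\sigma z$. Its fibres are the \emph{twistor lines}.

A unit vector $z$ identifies $T_{[z]}\PP(V)$ with $z^\perp$. Say that
a complex subspace $T\subset z^\perp$ is \emph{Legendrian} if
$\C z\oplus T$ is Lagrangian for $\Omega$ or, equivalently, if we have
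an orthogonal decomposition
\begin{equation}\label{eq:split}
V=\C z\oplus\C\sigma z\oplus T\oplus\sigma T.
\end{equation}
A \emph{Legendrian variety} is an irreducible projective variety in
$\PP(V)$ whose tangent spaces at smooth points are Legendrian.

Define smooth functions on $P=\PP(V)\times\PP(V)$ by
\begin{equation*}
A=|\ip{z}{w}|^2,\qquad B=|\Omega(z,w)|^2,\qquad C=1-A-B,
\end{equation*}
for unit vectors $z,w$. The distance from $[z]$ to $[w]$ is a strictly
decreasing function of $A$. Moreover, $C$ is the squared length of the
component of $w$ orthogonal to $z$ and $\sigma z$. So $C\geq0$, with
equality exactly when $[z]$ and $[w]$ lie on a common twistor line.

Like Luo--Ma--Yin, we shall use the first derivatives of a two-point
function to constrain the tangent spaces and then examine second
derivatives. Our function is
\begin{equation*}
u=\log A+\varepsilon B,\qquad 0<\varepsilon\leq\tfrac13,
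\end{equation*}
and the second derivatives we need are those in its Levi form
$\Levi u$. Recall that $\Levi u(\xi)$ is the value at $\zeta=0$ of
$\partial_\zeta\partial_{\bar\zeta}u$ along any holomorphic curve with
initial velocity $\xi$.

\begin{lemma}\label{th:levi}
Let $([z],[w])\in P$ have $A>0$ and $C>0$. Let $T,T'$ be Legendrian
subspaces at $[z],[w]$ such that $\partial u$ vanishes on
$T\oplus T'$. Then $\Levi u(\xi)>0$ for some $\xi\in T\oplus T'$.
\end{lemma}
\begin{proof}
Choose the unit vectors $z,w$ so that $a=\ip{z}{w}>0$. Multiplying
both by the same unit scalar, we can also arrange that
$b=\Omega(z,w)\geq0$.

A holomorphic curve in $P$ through our point has holomorphic lifts
$z(\zeta)\in z+z^\perp$ and $w(\zeta)\in w+w^\perp$. If its velocity
is $\xi=(v,v')$, then $|z(\zeta)|^2=1+|\zeta|^2|v|^2+O(|\zeta|^3)$ and
similarly for $w(\zeta)$. The holomorphic function
$\Omega(z(\zeta),w(\zeta))$ has derivative
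\begin{equation*}
\dot b=\ip{v}{\sigma w}-\ip{v'}{\sigma z}
\end{equation*}
at $\zeta=0$. We therefore find
\begin{align}
\partial u(\xi)&=\frac{\ip{v}{w}+\ip{v'}{z}}{a}+\varepsilon b\dot b,
\label{eq:first}\\
\Levi u(\xi)&=2\Re\left(\frac{\ip{v}{v'}}{a}
-\frac{\ip{v}{w}\ip{z}{v'}}{a^2}\right)
-(1+\varepsilon B)(|v|^2+|v'|^2)+\varepsilon|\dot b|^2.
\label{eq:second}
\end{align}
Set $t=\varepsilon ab$. By \eqref{eq:first}, our hypothesis reads
\begin{equation}\label{eq:crit}
w+t\sigma w\perp T,\qquad z-t\sigma z\perp T'.
\end{equation}

Let $q$ be the orthogonal projection of $\sigma w$ onto $T$ and $q'$
that of $\sigma z$ onto $T'$. By \eqref{eq:crit}, the projection of
$w$ onto $T$ is $-tq$. Its projection onto $\sigma T$ is $-\sigma q$,
because $w=-\sigma(\sigma w)$. Similarly, the projections of $z$ onto
$T'$ and $\sigma T'$ are $tq'$ and $-\sigma q'$.

Now let $d$ be the component of $w$ orthogonal to $z,\sigma z$ and
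$d'$ the component of $z$ orthogonal to $w,\sigma w$. Computing these
directly and then by means of \eqref{eq:split} gives
\begin{align*}
d&=w-(a-b\sigma)z=-(t+\sigma)q,\\
d'&=z-(a+b\sigma)w=(t-\sigma)q'.
\end{align*}
All coefficients here are real and so commute with $\sigma$. It
follows that
\begin{equation}\label{eq:q}
q=\frac{(\sigma-t)d}{1+t^2},\qquad
q'=\frac{(\sigma+t)d'}{1+t^2},\qquad
d'=Cz-(a+b\sigma)d.
\end{equation}
Since $|d|^2=|d'|^2=C$, we have
\begin{equation*}
|q|^2=|q'|^2=\kappa,\qquad\text{where}\quad\kappa=\frac{C}{1+t^2}>0.
\end{equation*}
The vectors $z,\sigma z,d,\sigma d$ are mutually orthogonal, so
\eqref{eq:q} also yields
\begin{equation*}
\ip{q}{q'}
=-\frac{\ip{-td+\sigma d}{(ta-b)d+(a+tb)\sigma d}}{(1+t^2)^2}
=-\kappa\,\frac{(1-t^2)a+2tb}{1+t^2}.
\end{equation*}

Take $\xi=(v,v')=(q,-q')\in T\oplus T'$. Then
\begin{equation*}
\ip{v}{w}=\ip{z}{v'}=-t\kappa,\qquad\dot b=2\kappa.
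\end{equation*}
We substitute into \eqref{eq:second} and use $tb/a=\varepsilon B$ and
$t^2=\varepsilon^2AB$ to get
\begin{align*}
\Levi u(\xi)
&=2\kappa\,\frac{1-t^2+2\varepsilon B}{1+t^2}
-2\varepsilon^2B\kappa^2-2\kappa(1+\varepsilon B)
+4\varepsilon\kappa^2\\
&=2\varepsilon\kappa\left[
B\left(\frac{2(1-\varepsilon A)}{1+t^2}-1\right)
+\kappa(2-\varepsilon B)\right].
\end{align*}
Finally, $2(1-\varepsilon A)\geq\frac43>\frac{10}9\geq1+t^2$. The
first term in the bracket is therefore non-negative and the second is
positive.
\end{proof}

The lemma involves only a point and two subspaces. This lets us apply
it at singular points, to limits of tangent spaces supplied by a
version of Omori's maximum principle \cite{Omo67}.

\begin{lemma}\label{th:omori}
Let $X,X'$ be Legendrian varieties such that $A$ does not vanish
identically on $Y=X\times X'$. Then there is a maximum point of
$u_{|Y}$, and Legendrian subspaces $T,T'$ at its two components, such
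that $\partial u=0$ and $\Levi u\leq0$ on $T\oplus T'$.
\end{lemma}
\begin{proof}
We view $u$ as a continuous function $P\to[-\infty,\infty)$, so that
it has a finite maximum on $Y$. Choose a polynomial $f$ on $V\times V$,
homogeneous of some bidegree $(k,k)$, which vanishes on the singular
set of $Y$ but not on all of $Y$. Scale $f$ so that
\begin{equation*}
\rho=-\log\frac{|f(z,w)|^2}{|z|^{2k}|w|^{2k}}\geq1
\end{equation*}
on $P$. Then $Y^\circ=Y\setminus\set{f=0}$ is a complex manifold,
dense in $Y$, on which $\Levi\rho(\xi)=k|\xi|^2$. The function
$h=-\log\rho$ is non-positive, tends to $-\infty$ at $\set{f=0}$ and
satisfies
\begin{equation}\label{eq:h}
\Levi h(\xi)=|\partial h(\xi)|^2-k|\xi|^2/\rho
\geq|\partial h(\xi)|^2-k|\xi|^2.
\end{equation}

For $\delta>0$, the function $u+\delta h$ attains its maximum over $Y$
at some $y_\delta\in Y^\circ$ with $A(y_\delta)>0$. For each
$y\in Y^\circ$, we have $u(y_\delta)\geq u(y)+\delta h(y)$, whence
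$u(y_\delta)\to\max_Yu$ as $\delta\to0$. In particular, for small
$\delta$, the $y_\delta$ lie in a fixed compact subset of $\set{A>0}$,
on which $|\Levi u(\xi)|\leq K|\xi|^2$ for some constant $K$.

On $T_{y_\delta}Y$, we have $\partial u=-\delta\partial h$ and
$\Levi u+\delta\Levi h\leq0$. With \eqref{eq:h}, these give
\begin{equation*}
\Levi u(\xi)+\delta^{-1}|\partial u(\xi)|^2\leq\delta k|\xi|^2
\end{equation*}
and so
\begin{equation*}
\Levi u(\xi)\leq\delta k|\xi|^2,\qquad
|\partial u(\xi)|^2\leq\delta(K+\delta k)|\xi|^2.
\end{equation*}
Now $T_{y_\delta}Y$ is a sum of two Legendrian subspaces and the
bundle of Legendrian subspaces is compact. We conclude by letting
$\delta\to0$ along a sequence for which the points and the subspaces
converge.
\end{proof}

\begin{thm}\label{th:distance}
Let $X,X'\subset\C P^{2n+1}$ be Legendrian varieties. Then there are
points $x\in X$ and $x'\in X'$ which lie on a common twistor line and
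realise the distance between $X$ and $X'$.
\end{thm}
\begin{proof}
Suppose first that $A$ vanishes on $Y=X\times X'$, so that every pair
of points realises the distance. The linear spans $\Pi,\Pi'\subset V$
of $X,X'$ are then orthogonal. Each has dimension at least $n+1$ and
so exactly $n+1$. Thus $X=\PP(\Pi)$ and $X'=\PP(\Pi')$, with $\Pi$
Lagrangian and $\Pi'=\Pi^\perp=\sigma\Pi$. Any pair $[z],[\sigma z]$
with $[z]\in X$ will do.

Otherwise, for each $\varepsilon\in(0,\frac13]$, let $y_\varepsilon$ be
the maximum point provided by Lemma~\ref{th:omori}. Here $A>0$ and so,
by Lemma~\ref{th:levi}, $C(y_\varepsilon)=0$. Since $0\leq B\leq1$, we
also have
\begin{equation*}
\log A(y_\varepsilon)\geq\max_Y\log A-\varepsilon.
\end{equation*}
Any limit point of the $y_\varepsilon$, as $\varepsilon\to0$,
therefore maximises $A$ on $Y$ and has $C=0$.
\end{proof}

\section{Totally complex submanifolds}
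\label{sec:totally}

We may view $\PP(V)$ as the bundle of almost complex structures on
$\HH P^n$ that belong to its quaternionic structure. An immersion
$\phi:M\to\HH P^n$ of a $2n$-manifold is \emph{maximal totally
complex} if it locally admits a parallel section $j$ of the pull-back
of this bundle such that
\begin{enumerate}
\item $j$ preserves $\d\phi(TM)$;
\item the members of the bundle that anti-commute with $j$ carry
$\d\phi(TM)$ to its orthogonal complement.
\end{enumerate}
Such immersions are minimal. The \emph{twistor lift} $j$ is unique up
to sign and so is globally defined on a cover of $M$ with at most two
sheets. It makes that cover a complex manifold and is then a
holomorphic immersion into $\PP(V)$ with Legendrian tangent spaces
(see \cite{AleMar05,Tak86} and, for $n=1$, \cite{Bry82}).

When $M$ is closed, the image under $j$ of each component of the cover
is a Legendrian variety, by the theorems of Remmert and Chow. Points
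on a common twistor line have the same image in $\HH P^n$, so
Theorem~\ref{th:distance} gives:
\begin{thm}\label{th:frankel}
Any two closed immersed maximal totally complex submanifolds of
$\HH P^n$ meet.
\end{thm}

\begin{rem}
For even $n$, the mere existence of an intersection can also be seen
homologically, since the power of degree $n/2$ of the fundamental
$4$-form restricts to a volume form on such a submanifold. For odd
$n$, there is no homology in degree $2n$ and this argument is
unavailable.
\end{rem}

\subsection{Examples}

Legendrian varieties are plentiful: see \cite{Bry82} for curves and
\cite{Buc08} for smooth examples of higher dimension. We single out
three consequences of our results.

\subsubsection{Superminimal surfaces}
When $n=1$, the projections of Legendrian curves to $\HH P^1=S^4$ are
the closed branched superminimal surfaces of one of the two spins
\cite{Bry82}. An orientation-reversing isometry exchanges the spins,
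and great $2$-spheres have both. Thus:
\begin{thm}
Any two closed branched superminimal surfaces of the same spin in
$S^4$ meet. In particular, such a surface meets every great
$2$-sphere.
\end{thm}
The condition on the spin cannot be dropped. Indeed, view $S^4$ as a
sphere in the space of real trace-free symmetric $3\times3$ matrices.
The matrices with eigenvalues $2,-1,-1$ form a Veronese surface. This
is superminimal and is disjoint from its antipodal image.

\subsubsection{Lagrangian circle bundles}
Let $X$ be a closed connected complex manifold with a holomorphic
Legendrian immersion into $\PP(V)$ and set
\begin{equation*}
L_X=\set{[z+e^{i\theta}\sigma z]\colon[z]\in X,\ \theta\in\R}.
\end{equation*}
This is an immersed minimal Lagrangian, a construction found in
\cite{EjiTsu05,Kon19,Sto20}. To see why, note that $L_X$ is the
projection of the image of the unit cone over $X$ under the real
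isometry $\iota=(1+\sigma)/\sqrt2$. For $x,y$ in an $\Omega$-Lagrangian
subspace, $\ip{\iota x}{\iota y}=\Re\ip{x}{y}$, so this image is
horizontal. Its phase is constant because
$\mathrm{Sp}(n+1)\subset\SU(V)$ commutes with $\iota$ and is
transitive on $\Omega$-Lagrangian subspaces.

Now $L_X$ contains a great circle of each twistor line that meets $X$,
and two great circles of the same line intersect. In contrast to
Theorem~\ref{th:disjoint}, we therefore have:
\begin{thm}\label{th:bundles}
Any two of the minimal Lagrangians $L_X\subset\C P^{2n+1}$ associated
to a given twistor fibration meet.
\end{thm}

\subsubsection{Embedded K\"ahler submanifolds}
Suppose that the twistor fibration is injective on a Legendrian
variety $X$ and apply Theorem~\ref{th:distance} to $X$ and $\sigma X$.
The only pairs on a common twistor line are of the form
$[z],[\sigma z]$, for which $A=0$. Hence $A$ vanishes on
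$X\times\sigma X$ and, as we saw above, $X$ is linear. This gives
another proof of the theorem of Konstantinov \cite{Kon19}, obtained by
him from Floer theory, that a closed connected embedded maximal
totally complex submanifold of $\HH P^n$ with a global twistor lift is
a totally geodesic $\C P^n$. The case $n=1$ is due to Friedrich
\cite{Fri84}.

\section{Prospects}

Theorems~\ref{th:low} and~\ref{th:disjoint} leave one dimension
undecided: we do not know whether $\C P^3$ contains two disjoint
closed minimal Lagrangians. Theorem~\ref{th:bundles} excludes a large
family of candidate pairs.

On the other hand, the analogue of Theorem~\ref{th:low} does fail in
another Hermitian symmetric space of complex dimension $3$. In the
product of three unit $2$-spheres, the Lagrangian
$\set{x_1+x_2+x_3=0}$ is a free orbit of $\mathrm{SO}(3)$. Its mean
curvature form is closed and invariant and so vanishes. This minimal
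Lagrangian misses the totally geodesic Lagrangian on which $x_2=-x_1$
and $x_3$ lies in a fixed great circle. A positive answer for $\C P^3$
would thus have to use more than the dimension and the
K\"ahler--Einstein condition.

\end{document}
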